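\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Subcritical well-posedness of fractional Zakharov-Kuznetsov equations]{Subcritical well-posedness of higher dimensional Benjamin-Ono and fractional Zakharov-Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations $\partial_t u+\partial_{x_1}(-\Delta)^{a/2}u=u\partial_{x_1}u$, $1\le a<2$, are shown to be locally well-posed in $H^s(\R^n)$ in the full subcritical range $s>n/2-a$ if $n\ge5$, or if $n=4$ and $a\ge 3/2$. By norm inflation, this is optimal up to the endpoint. In all other cases with $n\ge2$ the known threshold is lowered, which gives global well-posedness in the energy space for $n=2,3$ and $a>3/2$. The proof combines transport of mass along Lipschitz curves with Strichartz estimates near Lipschitz surfaces.
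\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem for the fractional Zakharov-Kuznetsov equations
\begin{equation}\label{eq:fZK}
\left\{\begin{array}{cl}
\partial_t u+\partial_{x_1}(-\Delta)^{a/2}u&=u\partial_{x_1}u,\quad (t,x)\in\R\times\R^n,\quad 1\le a<2,\\
u(0)&=u_0\in H^s(\R^n),
\end{array}\right.
\end{equation}
with $n\ge2$ and real-valued $u$. The case $a=1$ is a higher dimensional Benjamin-Ono equation (cf. \cite{PS,HLRRW}), and the limiting case $a=2$ is the Zakharov-Kuznetsov equation \cite{ZK}. The symmetry $u\mapsto\lambda^au(\lambda^{a+1}t,\lambda x)$ has the critical regularity
\[
s_c=\frac n2-a .
\]
Following \cite{Schippa}, we call \eqref{eq:fZK} locally well-posed in $H^s$ if for every ball in $H^s$ there is $T>0$ with the following property. All $H^\infty$ data in the ball have solutions in $C([0,T],H^\infty)$, and the solution map has a continuous extension, necessarily unique, from the ball to $C([0,T],H^s)$.

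Energy estimates alone require $s>n/2+1$ (cf. \cite{BS}). For $a=2$ the contraction principle is available. Improving on \cite{GH,MP}, Kinoshita \cite{Kinoshita} reached $s>-1/4$ for $n=2$, and Herr and Kinoshita \cite{HK1} reached $s>s_c$ for $n\ge3$. For $a=1$ the flow is not $C^2$, and well-posedness was shown in \cite{HLRRW} for $s>5/3$ if $n=2$ and for $s>(n+1)/2$ if $n\geq3$. The best result known to us for $1\le a<2$ is due to Schippa \cite{Schippa}. Using bilinear Strichartz estimates on frequency dependent time intervals (cf. \cite{IKT}), he obtained
\[
s>\frac{n+3}2-a=s_c+\frac32 .
\]
A related family with a different, anisotropic symbol is treated in \cite{RV,Nascimento}.

We lower Schippa's threshold for all $n$ and $a$, and we close the gap to $s_c$ in high dimensions.

\begin{theorem}\label{thm:main}
Let $1\le a<2$ and
\[
s>s_0:=\begin{cases}
\frac{3-a}{2},&n=2,\\[2pt]
\max\{\frac{13}6-a,\frac{7-3a}4\},&n=3,\\[2pt]
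\max\{\frac72-2a,\,2-a\},&n=4,\\[2pt]
\frac n2-a,&n\ge5.
\end{cases}
\]
Then \eqref{eq:fZK} is locally well-posed in $H^s(\R^n)$. In particular, this holds for all $s>s_c$ if $n\ge5$, or if $n=4$ and $a\ge3/2$.
\end{theorem}

For the Benjamin-Ono case $a=1$ the thresholds are $1$, $7/6$, $3/2$ in dimensions $2$, $3$, $4$, and $n/2-1$ for $n\geq5$. The next result shows that $s_c$ cannot be lowered when it is positive.

\begin{theorem}\label{thm:inflation}
Let $n\geq2$, $1\le a<2$ and $0<s<s_c$. For every $b>0$ there are a smooth solution $u$ of \eqref{eq:fZK} and $t\in(0,b)$ with $\|u(0)\|_{H^s}<b$ and $\|u(t)\|_{H^s}>1/b$.
\end{theorem}

We do not settle the endpoint $s=s_c$. Nor do we claim that $s_0$ is optimal for $n=2,3$, or for $n=4$ and $a<3/2$. For $n=2,3$ it stays above the exponents of \cite{Kinoshita,HK1} as $a\to2$.

The proof of Theorem \ref{thm:main} has three ingredients. First, the mass density of a frequency localized piece of the solution satisfies a continuity equation with a cubic source. It is therefore dominated, on the whole time interval, by a superposition of Lipschitz curves that move with almost the group velocity. This is a Lagrangian version of the use of conservation laws for bilinear estimates in \cite{PV,IT,TZ}, and it rests on the superposition principle (cf. \cite[Chapter~8]{AGS}).

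Second, two transversal families of such curves interact essentially along two-dimensional Lipschitz surfaces, which we call sheets. To show this we adapt Guth's induction on scales for the multilinear Kakeya inequality \cite{Guth}. Every cubic term is then controlled by the $L^2$-norm of one factor near a sheet.

Third, we prove Strichartz estimates near sheets. For planes they would be endpoint Strichartz estimates in the transverse variables, of the kind used in \cite{HK2}. We show that dispersion in $n-2$ directions survives for Lipschitz sheets, which is enough to reach the scaling for $n\ge4$. For $n\ge5$ there is an additional gain between sheets of different thickness. It absorbs the transport by low frequencies even when $a=1$.

Smooth solutions conserve $\int u^2$ and $\int |D^{a/2}u|^2-u^3/3$, and
\[
\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3-n/a}\|D^{a/2}u\|_{L^2}^{n/a}\qquad(n\le3a).
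\]
Hence the $H^{a/2}$-norm stays bounded if $n<2a$, and Theorem \ref{thm:main} can be iterated if also $s_0<a/2$.

\begin{corollary}
Let $n\in\{2,3\}$ and $3/2<a<2$. Then \eqref{eq:fZK} is globally well-posed in the energy space $H^{a/2}(\R^n)$.
\end{corollary}

In \cite{Schippa} this was obtained for $n=2$ and $a>5/3$. For $n=3$ the corollary covers the whole $L^2$-subcritical range of $a<2$.

\subsection*{Notation}
We write $\xi=(\xi_1,\xi')$, $\varphi(\xi)=\xi_1|\xi|^a$ and $\cL=\partial_t+i\varphi(D)$. The numbers $K,L,N$ belong to $2^{\mathbb N_0}$. The spectrum of a function is the support of its spatial Fourier transform. Operator norms are taken in $L^2$.

Fix $s>s_0$ and $\eps=\frac1{12}\min(s-s_0,\frac12)$. Let $B$ be a large integer and $c=B^{-5}$. The letter $C$ denotes constants that depend only on $n$ and $a$. Constants implicit in $\lesssim$ may also depend on $B$ and on Sobolev exponents. We write $X\lessapprox Y$ for $X\lesssim N^{C/\log B}Y$. Only boundedly many such losses will be multiplied, and we take $B$ so large that their product is at most $N^{\eps/2}$. A quantity is negligible if it is $O(N^{-j})$ for every $j$.

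For dyadic $M\in[N^{-2},N]$ put $\Lambda=\diag(M,N,\dots,N)$, $R=MN^a$ and $\beta=M/N$. Then
\[
\varphi(\Lambda\zeta)=R\phi_\beta(\zeta),\qquad \phi_\beta(\zeta)=\zeta_1r_\beta^a,\qquad r_\beta=(\beta^2\zeta_1^2+|\zeta'|^2)^{1/2}.
\]
We cover frequency space by \emph{blocks} $\theta$, each with parameters $N,M$ and a centre $\xi_\theta=\Lambda\zeta_\theta$.
\begin{itemize}
\item For $N\ge2$ and $M>N^{-2}$, the set $\{N/2\le|\xi|\le2N,\ M/2\le|\xi_1|\le2M\}$ is covered by $O(c^{-n})$ \emph{regular} blocks $\{|\Lambda^{-1}\xi-\zeta_\theta|\le c\}$ centred in it.
\item The rest of the annulus is covered by $O(c^{-n})$ \emph{flat} blocks $\{|\xi_1|\le4M,\ |\xi'-\xi_\theta'|\le cN\}$, where $M=N^{-2}$, $\xi_{\theta,1}=0$ and $N/4\le|\xi_\theta|\le2N$.
\item The ball $\{|\xi|\le2\}$ is a flat block with $N=M=1$ and $\xi_\theta=0$.
\end{itemize}
There are $O(\log 2N)$ blocks for each $N$. Refining a radial Littlewood-Paley decomposition, we write $1=\sum P_\theta$ with real symbols that are supported in $\theta$ and uniformly smooth in $\zeta=\Lambda^{-1}\xi$. Put $u_\theta=P_\theta u$. For regular $\theta$ we arrange that there is $\tilde P_\theta$ of the same kind with $\tilde P_\theta P_\theta=P_\theta$. We call $(Rt,\Lambda x)$ the \emph{coordinates of $\theta$}. The parameters of a block $\theta_i$ are denoted by $N_i,M_i$.

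\section{Linear Strichartz estimates}\label{sec:linear}
In this section $\theta$ is a regular block and we work in its coordinates. Let $\phi=\phi_\beta$, $\cH=\nabla^2\phi(\zeta_\theta)$, $\Omega=\{|\zeta-\zeta_\theta|\le c\}$ and $U(t)=e^{-it\phi(D)}\tilde P_\theta$. The arguments apply equally with $\tilde P_\theta^2$ in place of $\tilde P_\theta$.

For a unit vector $\ell$ let $\Pi_\ell$ be the orthogonal projection onto $\ell^\perp$. A Borel set $A\subset\R^n$ is a \emph{$\kappa$-tube along $\ell$} if
\[
|\Pi_\ell(x-\tilde x)|\le B^{-1}|\ell\cdot(x-\tilde x)|+n/\kappa\qquad(x,\tilde x\in A).
\]
A Borel set $E\subset\R^{1+n}$ is a \emph{$\kappa$-sheet along $\ell$} if all its time slices $E_t$ are such tubes. Both notions are translation invariant. We call $\ell$ \emph{admissible} if
\[
|\det\cH|+|\ell_1|+|\ell'\cdot\zeta_\theta'|\ge c_0,
\]
where the small constant $c_0=c_0(n,a)$ is fixed in Section \ref{sec:nonlinear}. The direction $\ell_\theta$ of $\nabla\phi(\zeta_\theta)$ is admissible.

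\begin{proposition}\label{prop:linear}
Let $n\ge3$, $1\le T\le N^3$ and $N^{-1}\le\kappa,\rho\le1$. Let $E$ be a $\kappa$-sheet along $\ell$ and $\tilde E$ a $\rho$-sheet along $\tilde\ell$, both over one time interval of length at most $T$. Put
\[
\cI F(t)=\int_{t'>t}U(t)U(t')^*F(t')\,dt',\qquad
b_\kappa=\begin{cases}T^{1/4}\kappa^{-1/2},&n=3,\\ \kappa^{-1},&n\ge4.\end{cases}
\]
Then
\begin{equation}\label{eq:lin1}
\|U(t)f\|_{L^2(E)}\lessapprox b_\kappa\|f\|_{L^2},\qquad \|1_{\tilde E}\cI1_E\|\lessapprox b_\kappa b_\rho .
\end{equation}
If $n\ge5$, $\rho\le\kappa$, $\ell$ is admissible and $\tilde\ell=\ell_\theta$, then
\begin{equation}\label{eq:lin2}
\|1_{\tilde E}\cI1_E\|\lessapprox b_\kappa b_\rho\,(\rho/\kappa)^{1/2}.
\end{equation}
\end{proposition}

Put $d=n-2$. A computation gives, for all $n\geq 2$,
\begin{align}
\nabla\phi_\beta&=\big(r_\beta^a+a\beta^2\zeta_1^2r_\beta^{a-2},\ a\zeta_1r_\beta^{a-2}\zeta'\big),\label{eq:velocity}\\
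\det\nabla^2\phi_\beta&=a^nr_\beta^{n(a-2)}\zeta_1^{n-2}\big((a+1)\beta^2\zeta_1^2-|\zeta'|^2\big).\notag
\end{align}
Where $\zeta_1\ne0$, the Hessian thus degenerates exactly on the cone $\cC=\{|\zeta'|^2=(a+1)\beta^2\zeta_1^2\}$.

\begin{lemma}\label{lem:rank}
Suppose that $\tilde\ell=\ell$, or that $\ell$ is admissible and $\tilde\ell=\ell_\theta$. Then $\Pi_{\tilde\ell}\cH\Pi_\ell$ has $d$ singular values of size at least $1/C$.
\end{lemma}

\begin{proof}
By compactness in $\beta\in[0,1]$, $\zeta_\theta$ and $\ell$, it suffices to show that the space $\{w\in\ell^\perp:\cH w\in\R\tilde\ell\}$ has dimension at most one. This is clear if $\cH$ is invertible.

Otherwise $\zeta=\zeta_\theta\in\cC$ and $\beta>0$. The plane $P$ spanned by $e_1$ and $\zeta$ is invariant under $\cH$, and on $P^\perp$ we have $\cH=a\zeta_1r_\beta^{a-2}$. On $P$ the matrix is singular and has the diagonal entry $a\zeta_1r_\beta^{a-4}(\beta^2\zeta_1^2+(a-1)|\zeta'|^2)$, which has the sign of $\zeta_1$. So $\cH$ is semidefinite, and its kernel is a line in $P$. If $\tilde\ell=\ell$, every $w$ as above satisfies $w\cdot\cH w=0$ and lies in this kernel. If $\tilde\ell=\ell_\theta$, the Euler relation $\cH\zeta=a\nabla\phi(\zeta)$ shows that $\{w:\cH w\in\R\ell_\theta\}=P$. Admissibility gives $P\not\subset\ell^\perp$.
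\end{proof}

The next lemma is an uncertainty principle for neighbourhoods of Lipschitz curves.

\begin{lemma}\label{lem:uncertainty}
Let $\alpha\ge1$, $\delta>0$ and $A,\Sigma\subset\R\times\R^d$, where $A$ has diameter $\lesssim N^C$. Suppose that $|y-\tilde y|\le B^{-1}|x-\tilde x|+\alpha$ for any two points of $A$, and that $|\eta-\tilde\eta|\le C|\xi-\tilde\xi|+\delta$ for any two points of $\Sigma$. Then $\|1_A1_\Sigma(D)\|\lessapprox(\alpha\delta)^{d/2}$.
\end{lemma}

\begin{proof}
The functions $f_i(x)=\inf\{\tilde y_i+B^{-1}|x-\tilde x|:(\tilde x,\tilde y)\in A\}$ are $B^{-1}$-Lipschitz, and $y-f(x)\in[0,\alpha]^d$ on $A$. In the same way we find a $C$-Lipschitz map $G$ with $\eta-G(\xi)\in[0,\delta]^d$ on $\Sigma$. A function $u$ with spectrum in $\Sigma$ has the form
\[
u(x,y)=\int_{[0,\delta]^d}e^{iy\cdot\eta}\big[e^{iy\cdot G(D_x)}u_\eta\big](x)\,d\eta,\qquad \int\|u_\eta\|_{L^2}\,d\eta\lesssim\delta^{d/2}\|u\|_{L^2}.
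\]
It remains to show $\|v\|_{L^2(A)}^2\lessapprox\alpha^d\|v_0\|_{L^2}^2$ for $v(x,y)=e^{iy\cdot G(D_x)}v_0(x)$.

Fix $y_0\in\R^d$. For an interval $J$ with centre $x_J$ put
\[
w_J(x)=\langle(x-x_J)/|J|\rangle^{-2},\qquad m(J)=\int|v(x,f(x_J)+y_0)|^2w_J(x)\,dx .
\]
Divide $J$ into $B$ equal intervals $J'$. Then $h=f(x_{J'})-f(x_J)$ satisfies $|h|\le C|J'|$. Multiplication by a bounded Lipschitz function is bounded on $H^{-1}(\R)$. By scaling, $e^{ih\cdot G(D_x)}$ therefore has norm at most $C$ on $L^2(w_{J'})$. Since $\sum_{J'}w_{J'}\le Cw_J$, we obtain $\sum_{J'}m(J')\le Cm(J)$.

Start with an interval of length $B^k\lesssim N^C$ that contains the projection of $A$, and iterate $k$ times. This gives $\sum_{|J|=1}m(J)\le C^k\|v_0\|_{L^2}^2\lessapprox\|v_0\|_{L^2}^2$. Integration over $|y_0|\le C\alpha$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dispersive}
Let $\ell,\tilde\ell$ be as in Lemma \ref{lem:rank}, $(4N)^{-1}\le\rho\le\kappa\le1$ and $|t|\le 2N^3$. Let $A$ be a $\kappa$-tube along $\ell$ and $\tilde A$ a $\rho$-tube along $\tilde\ell$. Then
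\[
\|1_A\cT1_{\tilde A}\|\lessapprox\langle\kappa\rho t\rangle^{-d/2}
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $\cT=U(t)$.
\item[(b)] $\rho=\kappa$, $t=t_1-t_2$, $|t|\ge\kappa^{-2}$ and $\cT=U(t_1)\,\omega\, U(t_2)^*$. Here $\omega$ is a function with $|\omega|\lesssim1$, $\|\hat\omega\|_{L^1}\lesssim N^C$ and spectrum in $\{|\xi|\le\nu\}$, where $\nu\lesssim|t|^{-1/2}$ and $\nu|t_1|\lesssim|t|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\kappa\rho|t|\ge1$. Put $r=\max(\rho^{-1},|t|^{1/2})$ and $\delta=r/|t|$, so that $r^{-1}\le\delta\le1$. Tile $\R^n$ by cubes $Q$ of side $r$ with centres $x_Q$. Take a smooth partition $1=\sum P_p^2$ adapted to frequency cubes $p$ of side $\delta$. Since $\cT=1_\Omega(D)\cT1_\Omega(D)$, we need only those $P_p$ whose support contains a point $\zeta_p\in\Omega$.

We have $P_p\cT P_{\tilde p}=0$ unless $|\zeta_p-\zeta_{\tilde p}|\lesssim\delta$. Moreover, the kernel of $P_p^2\cT P_{\tilde p}^2$ is
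\[
O_j\big(N^C(1+|x-\tilde x-t\nabla\phi(\zeta_p)|/r)^{-j}\big)\quad\text{for every }j.
\]
In case (a) this follows by integration by parts, because the cutoffs and the function $e^{-it(\phi(\zeta)-\nabla\phi(\zeta_p)\cdot\zeta)}$ have derivatives of order $j$ of size $O(r^j)$. In case (b) expand $\omega$ into plane waves $e^{ix\cdot\xi}$. This adds $t_1(\phi(\zeta+\xi)-\phi(\zeta))$ to the phase, and all derivatives of this term are $O(r)$.

Let $g$ and $h$ be supported in $\tilde A$ and $A$, respectively, and expand
\[
\langle\cT g,h\rangle=\sum\langle\cT P_{\tilde p}^21_{\tilde Q}g,P_p^21_Qh\rangle .
\]
Up to a negligible error, only terms with $|x_Q-x_{\tilde Q}-t\nabla\phi(\zeta_p)|\lessapprox r$ remain. Each pair $(Q,p)$ then occurs with $\lessapprox1$ pairs $(\tilde Q,\tilde p)$, and conversely. By the Cauchy-Schwarz inequality these terms contribute at most
\[
\lessapprox\Big(\sum_Q\|1_{\Sigma_Q}(D)1_Qh\|_{L^2}^2\Big)^{1/2}\Big(\sum_{\tilde Q}\|1_{\tilde\Sigma_{\tilde Q}}(D)1_{\tilde Q}g\|_{L^2}^2\Big)^{1/2},
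\]
where
\begin{align*}
\Sigma_Q&=\{\zeta\in\Omega:\dist(x_Q-t\nabla\phi(\zeta),\tilde A)\lessapprox r\},\\
\tilde\Sigma_{\tilde Q}&=\{\zeta\in\Omega:\dist(x_{\tilde Q}+t\nabla\phi(\zeta),A)\lessapprox r\}.
\end{align*}

By Lemma \ref{lem:rank} there is a $d$-dimensional space $W\subset\ell^\perp$ on which $|\Pi_{\tilde\ell}\cH w|\ge|w|/C$. Write $\zeta=(\xi,\eta,\zeta_*)$ with $\xi=\ell\cdot\zeta$, $\eta\in W$ and one remaining coordinate $\zeta_*$. For $\zeta,\tilde\zeta\in\Sigma_Q$, the tube condition on $\tilde A$ and Taylor's formula give
\[
|\Pi_{\tilde\ell}\cH(\zeta-\tilde\zeta)|\le CB^{-1}|\zeta-\tilde\zeta|+\delta_1,\qquad\delta_1\lessapprox\delta .
\]
If $\zeta_*=\tilde\zeta_*$, it follows that $|\eta-\tilde\eta|\le C|\xi-\tilde\xi|+C\delta_1$. Apply Lemma \ref{lem:uncertainty} for each $\zeta_*$, with the projection of $A\cap Q$ to $\R\ell\oplus W$. By Plancherel's theorem in the last variable,
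\[
\|1_{\Sigma_Q}(D)1_{A\cap Q}\|\lessapprox(\delta/\kappa)^{d/2}.
\]
Transposing the matrix in Lemma \ref{lem:rank}, we get likewise
\[
\|1_{\tilde\Sigma_{\tilde Q}}(D)1_{\tilde A\cap\tilde Q}\|\lessapprox\min(1,\delta/\rho)^{d/2}.
\]
The product of the two bounds is $(\kappa\rho|t|)^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By Lemma \ref{lem:dispersive}(a), $\|1_{E_t}U(t)U(t')^*1_{E_{t'}}\|\lessapprox\langle\kappa^2(t-t')\rangle^{-d/2}$. The $TT^*$-argument and Young's inequality give the first bound in \eqref{eq:lin1}.

For the second bound, the part of $\cI$ with $t'-t\lesssim1$ has norm $\lesssim1$. The rest of $\{t<t'\}$ is a union of $O(\log N)$ families of Whitney squares, and the squares of one family have disjoint projections. On each square the operator factors, so the first bound can be applied twice.

To prove \eqref{eq:lin2}, we split $1_E\cI^*1_{\tilde E}$ according to the size of $t-t'$. Now $d\ge3$, so by Lemma \ref{lem:dispersive}(a) the part with $t-t'\ge\rho^{-2}$ has norm
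\[
\lessapprox\int_{\rho^{-2}}^\infty(\kappa\rho t)^{-3/2}dt\sim\kappa^{-3/2}\rho^{-1/2}.
\]
The remaining range is covered by $J=[0,\tau]$ with $\tau=(\kappa\rho)^{-1}$ and by $O(\log N)$ intervals $J=[\tau,2\tau]$ with $(\kappa\rho)^{-1}\le\tau\le\rho^{-2}$. Put $\Delta=\kappa\rho\tau$. By the Cauchy-Schwarz inequality in $t'$ and translation invariance, it suffices to prove
\begin{equation}\label{eq:slice}
\int_J\|1_{E_t}U(t)1_{\tilde A}f\|_{L^2}^2\,dt\lessapprox\kappa^{-2}\Delta^{-1}\|f\|_{L^2}^2
\end{equation}
for every $\kappa$-sheet $E$ along $\ell$ and every $\rho$-tube $\tilde A$ along $\ell_\theta$. For the first interval this follows from \eqref{eq:lin1}.

Let $J=[\tau,2\tau]$. The kernel of $U(t)$ decays rapidly for $|x|\geq CN^2$, so we may assume that $\tilde A$ has diameter at most $N^3$. Its $\rho^{-1}$-neighbourhood $A_*$ is a $\rho/4$-tube. Let $\omega=1_{A_*}*\rho^n\chi(\rho\,\cdot)$, where the Schwartz function $\chi\ge0$ has spectrum in the unit ball and is chosen so that $\omega\ge1_{\tilde A}$. By the $TT^*$-argument it suffices to bound the operator with kernel $1_{E_{t_1}}U(t_1)\omega U(t_2)^*1_{E_{t_2}}$ on $L^2(J;L^2)$.

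Since $\omega$ is an average of translates of $1_{A_*}$, two applications of Lemma \ref{lem:dispersive}(a) bound the norm of this kernel by $\lessapprox\Delta^{-d}$. For $|t_1-t_2|\ge(\rho\tau)^2=\kappa^{-2}\Delta^2$, Lemma \ref{lem:dispersive}(b) applies with $\nu=\rho$, because $|t_1-t_2|\le\rho^{-2}$. It gives the bound $(\kappa^2|t_1-t_2|)^{-d/2}$. Finally,
\[
\int_\R\min\{\Delta^{-d},(\kappa^2|t|)^{-d/2}\}\,dt\lesssim\kappa^{-2}\Delta^{2-d},
\]
which proves \eqref{eq:slice}.
\end{proof}

\section{Transversality}\label{sec:transversal}
From now on $n\ge2$, and $I$ is a time interval with $|I|\le1$. For regular $\theta$, let $\Gamma_\theta$ be the set of Lipschitz curves $\gamma:\R\to\R^n$ whose velocity in the coordinates of $\theta$ stays within $B^{-4}$ of $\nabla\phi_\beta(\zeta_\theta)$. For flat $\theta$, let $\Gamma_\theta$ be the set of lines with velocity $\nabla\varphi(\xi_\theta)$. In the original coordinates we always have $|\dot\gamma_1|\le13N^a$, and $\dot\gamma_1\ge N^a/20$ if $N\ge2$.

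Velocities are converted from the coordinates of $\theta_1$ to those of $\theta$ by the matrix
\begin{equation}\label{eq:convert}
(N_1/N)^{a-1}\diag(N_1/N,\,M_1/M,\dots,M_1/M).
\end{equation}
Suppose that $N_1\le CN$, and that $M_1\le CM$ or $\theta_1$ is flat. Then, in the coordinates of $\theta$, the curves of $\Gamma_{\theta_1}$ have velocities within $CB^{-4}$ of $R^{-1}\Lambda\nabla\varphi(\xi_{\theta_1})$, and this vector has length at most $C$.

Let $w_\theta$ be the multiple of $\langle c\Lambda x\rangle^{-n-1}$ with integral one. Then $w_\theta*w_\theta\le Cw_\theta$. For $f$ with spectrum in $\theta$ put $\mu_f=w_\theta*|f|^2$, so that $|f|^2\lesssim\mu_f$. We say that a finite Borel measure $\pi$ on $\Gamma_\theta$ \emph{carries} $f$ if
\[
\int_A\mu_f(t,x)\,dx\le\pi\{\gamma:\gamma(t)\in A\}\qquad\text{for all }t\in I\text{ and all Borel sets }A.
\]
Let $\|f\|_{X_\theta}^2$ be the infimum of the total masses of such measures. For regular $\theta$ and $K\le N$ define
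\[
\|f\|_{Y^\ell_{\theta,K}}=\sup_E\|f\|_{L^2(\{(t,x)\in I\times\R^n\,:\,(Rt,\Lambda x)\in E\})},
\]
where $E$ runs over all $K/N$-sheets along $\ell$. Both quantities are invariant under spatial translations. Their squares are subadditive when $I$ is split into subintervals. Also $\|f\|_{L^\infty_tL^2_x}\le\|f\|_{X_\theta}$ and $\|f\|_{Y^\ell_{\theta,K}}\le\|f\|_{L^2_{t,x}}$.

\begin{lemma}\label{lem:LW}
Let $\theta$ be regular, and let $f_i$ have spectrum in $\theta_i$ for $i=1,2$. Suppose that, in the coordinates of $\theta$, the curves of $\Gamma_{\theta_i}$ have velocities within $CB^{-4}$ of vectors $v^i$ with $|v^i|\le C$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K=N_1\le N$ and $|v^1_1-v^2_1|\ge1/C$;
\item[(b)] $K=N$, $N_1\le CN$, $M_1\le CM$ and $|v^1-v^2|\ge1/C$.
\end{enumerate}
If $\ell$ is the direction of $v^1-v^2$, then for every $f_3$
\begin{equation}\label{eq:LW}
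\int_{I\times\R^n}|f_1f_2f_3|\lessapprox K^{\frac{n-1}2}N^{-\frac a2}\|f_1\|_{X_{\theta_1}}\|f_2\|_{X_{\theta_2}}\|f_3\|_{Y^\ell_{\theta,K}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_i$ carry $f_i$, and put $\kappa=K/N$. Write points in the coordinates of $\theta$ as
\[
\tau_1(1,v^1)+\tau_2(1,v^2)+(0,y),\qquad y\in\ell^\perp .
\]
For $r=\sqrt nB^k/\kappa$ with $k\ge2$, tile the $(\tau_1,\tau_2,y)$-space by nested boxes $Q$ of size $r\times r\times(r/B^2)^{n-1}$. Let $m_i(Q)$ be the $\pi_i$-measure of the set of curves whose graph over $I$ meets $3Q$. Let $Y(Q)$ be the supremum of $\|f_3\|_{L^2(E)}$ over all $\kappa$-sheets $E\subset Q$ along $\ell$. All integrals are taken over $t\in I$, with respect to the original measure $dt\,dx$. We claim that
\begin{equation}\label{eq:induction}
\int_Q|f_1f_2f_3|\lesssim C^kK^{\frac{n-1}2}N^{-\frac a2}\big(m_1(Q)m_2(Q)\big)^{1/2}Y(Q).
\end{equation}

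Let $k=2$. Then $Q$ is itself a $\kappa$-sheet. Tile $\R^n$, in the original coordinates, by cells $q$. In case (a) these are cubes of side $1/K$, and in case (b) boxes of size $M^{-1}\times(N^{-1})^{n-1}$. On each cell $\mu_{f_1}(t)$ is comparable to a constant, so
\[
\int_q|f_1f_2|^2dx\lesssim|q|^{-1}\pi_1\{\gamma(t)\in q\}\,\pi_2\{\gamma(t)\in q\}.
\]
A cell that meets a time slice of $Q$ lies in the same slice of $3Q$. By transversality, a curve of $\Gamma_{\theta_1}$ and a curve of $\Gamma_{\theta_2}$ share a cell for a total time $\lesssim(KN^a)^{-1}$ in case (a), and $\lesssim(MN^a)^{-1}$ in case (b). In both cases
\[
\|f_1f_2\|_{L^2(Q)}^2\lesssim K^{n-1}N^{-a}m_1(Q)m_2(Q),
\]
and \eqref{eq:induction} follows.

For the induction step, index the children $Q'$ of $Q$ by their position $(j_1,j_2,j)$ in $(\tau_1,\tau_2,y)$. During the time span of $3Q$, the coordinates $(\tau_2,y)$ of a curve in $\Gamma_{\theta_1}$ vary by at most $CB^{-4}r\le B^{-3}r$, which is the shortest side of a child. Let $a_1(j_2,j)$ be the $\pi_1$-measure of the set of curves that meet $\bigcup_{j_1}3Q'$. Then $m_1(Q')\le a_1(j_2,j)$ and $\sum a_1\le Cm_1(Q)$. In the same way $m_2(Q')\le a_2(j_1,j)$ with $\sum a_2\le Cm_2(Q)$.

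Now fix $j$ and the parities of $j_1$ and $j_2$. If two points with the same time lie in different children of this family, then $|\ell\cdot(x-\tilde x)|\ge r/(CB)$ and $|\Pi_\ell(x-\tilde x)|\le CB^{-3}r$. So a union of $\kappa$-sheets, one in each of these children, is again a $\kappa$-sheet. Hence $\sum_{j_1,j_2}Y(Q')^2\le4Y(Q)^2$ for each $j$, and
\begin{align*}
\sum_{Q'}\big(m_1(Q')m_2(Q')\big)^{1/2}Y(Q')&\le2Y(Q)\sum_j\Big(\sum_{j_2}a_1(j_2,j)\sum_{j_1}a_2(j_1,j)\Big)^{1/2}\\
&\le C\big(m_1(Q)m_2(Q)\big)^{1/2}Y(Q).
\end{align*}
This proves \eqref{eq:induction}.

Finally take the least $k\geq2$ with $r/B^2\ge N^3$. Then $C^k\lessapprox1$. Since $R|I|\le N^3$, each curve meets a bounded number of boxes $3Q$. Summing \eqref{eq:induction} over $Q$ gives \eqref{eq:LW}.
\end{proof}

For three comparable frequencies we need a transversal pair whose direction is admissible for the third frequency.

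\begin{lemma}\label{lem:geometry}
Let $0\le\beta\le1$ and $\zeta^1+\zeta^2+\zeta^3=0$. Suppose that $r_\beta(\zeta^i)>0$ for all $i$ and that the first components $x_i=\zeta^i_1$ are not all zero. Put $v^i=\nabla\phi_\beta(\zeta^i)$. Then there is a permutation $(i,j,k)$ of $(1,2,3)$ such that $x_k\ne0$, $e:=v^i-v^j\ne0$ and
\[
|\det\nabla^2\phi_\beta(\zeta^k)|+|e_1|+|e'\cdot(\zeta^k)'|>0 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:velocity} and the fact that at least two $x_i$ are nonzero.

We first show that the $v^i$ are not all equal. Suppose that they all equal $v$. If $v'=0$, then two of the $(\zeta^i)'$ vanish, and so all three do. Then $\beta>0$ and $v_1=(1+a)|\beta x_i|^a$. Thus the $|x_i|$ are equal and nonzero, which contradicts $\sum x_i=0$. If $v'\ne0$, then all $x_i\neq0$ and $(\zeta^i)'=\operatorname{sgn}(x_i)y_iv'/|v'|$ with $y_i>0$. Say $x_1$ and $x_2$ have the same sign. Then $|x_3|>|x_1|$ and $y_3>y_1$. For $x,y>0$ and $a\ge1$, the function $xy(\beta^2x^2+y^2)^{(a-2)/2}$ is strictly increasing in $x$ and nondecreasing in $y$. So $|(v^3)'|>|(v^1)'|$, a contradiction.

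Now suppose that the lemma fails. For each $k$ with $x_k\ne0$ we then have $e_1=0$ and $e'\cdot(\zeta^k)'=0$, and also $e=0$ or $\zeta^k\in\cC$. In particular $v^1_1=v^2_1=v^3_1$.

Two of the points lie on $\cC$. This is clear if the $v^i$ are distinct. Otherwise we may assume $v^1=v^2\ne v^3$ and $x_1\ne0$. Then $\zeta^1\in\cC$, so $(v^2)'=(v^1)'\ne0$. Hence $x_2\ne0$ and $\zeta^2\in\cC$.

Let therefore $\zeta^1,\zeta^2\in\cC$. On $\cC$ we have
\[
\partial_1\phi_\beta=(2a+2)(a+2)^{a/2-1}|\beta\zeta_1|^a,
\]
so $|x_1|=|x_2|$. If $x_1=x_2$, then $|x_3|=2|x_1|$ and hence $\zeta^3\notin\cC$. This forces $v^1=v^2$, so $\zeta^1=\zeta^2$ and $\zeta^3=-2\zeta^1\in\cC$, a contradiction. If $x_1=-x_2$, then $x_3=0$ and $(v^3)'=0$. The condition for $k=1$ gives $(\zeta^1)'\perp(\zeta^2)'$. Then $v^3_1=(2a+2)^{a/2}|\beta x_1|^a$, which differs from $v^1_1$ because $a<2$.
\end{proof}

\section{Function spaces}
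For a regular block $\theta$, $n\ge3$ and $K\le N$, we define a time scale $T_\theta$ and weights $\alpha_K\le h_K$ as follows. For $n=3$ let $\lambda=\min(2a-\frac23,a+1)$, so that $s_0=2-\frac a2-\frac\lambda4$, and put
\[
T_\theta=N^\lambda/R,\qquad\alpha_K=R^{-1/2}N^{\lambda/4}(N/K)^{1/2},\qquad h_K=(1+T_\theta^{-1/2})\alpha_K .
\]
For $n\ge4$ put
\[
T_\theta=1,\qquad\alpha_K=R^{-1/2}N/K,\qquad h_K=(1+M/K)^{1/2}K^{s_0-s_c}\alpha_K .
\]
Thus $\alpha_K=R^{-1/2}b_{K/N}$ is the constant of Proposition \ref{prop:linear} in the original coordinates, for intervals of length at most $T_\theta$. Note that $h_K\ge N^{-3/2}$. Set
\[
\|f\|_{F_\theta}=\|f\|_{X_\theta}+N^{-\eps}\sup_{K\le N}\ \sup_{\ell\text{ admissible}}h_K^{-1}\|f\|_{Y^\ell_{\theta,K}} .
\]
If $\theta$ is flat or $n=2$, we omit the second term. Solutions are measured by
\[
\|u\|_{F^\sigma(I)}=\|u\|_{L^\infty(I;H^\sigma)}+\sup_\theta N^\sigma\|u_\theta\|_{F_\theta}.
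\]
The $X_\theta$-norm is propagated by the following lemma.

\begin{lemma}\label{lem:transport}
Let $f\in C(I;L^2)$ have spectrum in $\theta$ and solve $\cL f=V\partial_1f+G$ with $G\in L^1_tL^2_x$. Suppose that $V\in C(I;H^\infty)$ is real, that $|V|\le cN^a$, and that $V=0$ if $\theta$ is flat. Then for every $t_0\in I$
\[
\|f\|_{X_\theta}^2\lesssim\|f(t_0)\|_{L^2}^2+\|fG\|_{L^1_{t,x}}+\||f|^2\partial_1V\|_{L^1_{t,x}} .
\]
\end{lemma}

\begin{proof}
Put $v=\nabla\varphi(\xi_\theta)$ and $\mu=\mu_f$. If $\theta$ is flat, then $|\varphi(\xi)-v\cdot\xi|\le C$ on $\theta$. So the equation $(\partial_t+v\cdot\nabla)\mu=S$ holds with
\[
\|S\|_{L^1_{t,x}}\lesssim\|f\|_{L^\infty_tL^2_x}^2+\|fG\|_{L^1_{t,x}}\lesssim\|f(t_0)\|_{L^2}^2+\|fG\|_{L^1_{t,x}}.
\]
In this case put $j=0$.

If $\theta$ is regular, then
\[
\partial_t|f|^2+\operatorname{div}(J-V|f|^2e_1)=2\operatorname{Re}(\bar fG)-|f|^2\partial_1V,
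\]
where $J$ is the sesquilinear multiplier with symbol $\int_0^1\nabla\varphi(\eta+h(\xi-\eta))\,dh$, applied to $(f,f)$. In the coordinates of $\theta$, the symbol of $J-v|f|^2$ is uniformly smooth and vanishes at $(\zeta_\theta,\zeta_\theta)$. We cut it off smoothly at scale $c$ and estimate the kernel. This gives $|R^{-1}\Lambda(J-v|f|^2)|\le Cc\,\mu$. After convolution with $w_\theta$ we obtain
\[
\partial_t\mu+\operatorname{div}(v\mu+j)=S,\qquad|R^{-1}\Lambda j|\le Cc\,\mu\le B^{-4}\mu,
\]
where $S=w_\theta*(2\operatorname{Re}(\bar fG)-|f|^2\partial_1V)$.

In both cases let $\mu_\delta=\mu+\delta w_\theta(x-tv)$ with $\delta>0$. The field $b=v+j/\mu_\delta$ is bounded, continuous and smooth in $x$, and $\partial_t\mu_\delta+\operatorname{div}(b\mu_\delta)=S$. Its integral curves, continued outside $I$ with velocity $v$, belong to $\Gamma_\theta$. If $\Phi_{t,t'}$ is the flow of $b$, then
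\[
\mu_\delta(t)=(\Phi_{t,t_0})_\#\mu_\delta(t_0)+\int_{t_0}^t(\Phi_{t,t'})_\#S(t')\,dt'.
\]
Consider the measure that consists of $\mu_\delta(t_0)\,dx$ at time $t_0$ and of $|S|\,dt\,dx$. Its image under the map that sends a point to the integral curve through it carries $f$. Let $\delta\to0$.
\end{proof}

Let $z\in C^1(I;H^\infty)$. We apply the lemma with $V=0$, and bound the $Y$-norms by the $L^2_{t,x}$-norm. For subintervals $J\subset I$ and $t_0\in J$ this gives
\begin{equation}\label{eq:short}
\|z\|_{F^\sigma(J)}\lesssim\|z(t_0)\|_{H^\sigma}+C_{z,\sigma}|J|^{1/2}.
\end{equation}

\section{Nonlinear estimates}\label{sec:nonlinear}
We say that three blocks \emph{interact} if $0\in\theta_1\pm\theta_2\pm\theta_3$ for some choice of signs.

\begin{proposition}\label{prop:trilinear}
Suppose that $\theta_1,\theta_2,\theta_3$ interact, or that $N_1\le cM_3$ and $\dist(\theta_2,\theta_3)\le4N_1$. Let $K=\min N_i$, $N=\max N_i$, and let $M_*$ be the median of the $M_i$. If $f_i$ has spectrum in $\theta_i$, then
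\begin{equation}\label{eq:trilinear}
\min(K,M_*)\int_{I\times\R^n}|f_1f_2f_3|\lesssim N^{-2\eps}\min\{K^s,KN^{s-1}\}\prod_{i=1}^3\|f_i\|_{F_{\theta_i}} .
\end{equation}
\end{proposition}

\begin{proof}
We show that the left-hand side is $\lessapprox N^\eps\,\Xi\prod\|f_i\|_{F_{\theta_i}}$, where
\[
\Xi=\min\{K^{s_0},\ KN^{s_0-1},\ K^{\frac{n+1}2}N^{-\frac a2}\}.
\]
This suffices. Indeed, $\Xi\le N^{-4\eps}KN^{s-1}$, and $\Xi\le N^{-4\eps}K^s$ if $K\ge N^{1/3}$. If $K\le N^{1/3}$, then $s\ge s_c+12\eps$ and $a\ge1$ give
\[
K^{\frac{n+1}2}N^{-\frac a2}\le K^sK^{a+\frac12-12\eps}N^{-\frac a2}\le K^sN^{-4\eps}.
\]

Suppose first that $M_*N\le C_B$, where $C_B$ is a large constant depending on $B$. Apply Bernstein's inequality in $x'$ to a factor of frequency $K$, and in $x_1$ to another factor with $M_i\le M_*$. This gives the bound $M_*^{3/2}K^{(n-1)/2}\lesssim N^{-3/2}K^{(n-1)/2}\le\Xi$. From now on let $M_*N>C_B$. We show that, after relabelling, Lemma \ref{lem:LW} applies with $\theta=\theta_3$, with an admissible $\ell$, and with $N_3\sim N$ and $M_*\lesssim M_3$.

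\emph{Separated frequencies.} Suppose that $N_1\le2^{-10}\min(N_2,N_3)$. The ratio of $N_2$ and $N_3$ is then at most $C$. Label the blocks so that $M_2\le M_3$. Then $M_3\ge M_*$, so $\theta_3$ is regular. Under either hypothesis of the proposition, $\theta_1$ is flat or $M_1\le CM_3$. By the remarks at the beginning of Section \ref{sec:transversal}, case (a) of Lemma \ref{lem:LW} applies, and $|\ell_1|\ge1/C$.

\emph{Comparable frequencies.} Otherwise all $N_i\ge N/C$, and the blocks interact. Choose $\xi^i\in\pm\theta_i$ with sum zero, and rescale them by the matrix $\Lambda$ with parameters $N$ and $\max M_i$. The resulting triple lies in a fixed compact set of configurations covered by Lemma \ref{lem:geometry}. So the three nonzero quantities in that lemma have size at least $1/C$ for some permutation, say for $k=3$. In particular $M_3\ge\max M_i/C$, and $\theta_3$ is regular.

If $C_B$ is large, each rescaled block lies within $Cc$ of its centre. Recall that $\nabla\phi_\beta$ is even. Passing to the centres, and then to the coordinates of $\theta_3$, therefore preserves the three lower bounds up to a factor $C$. So case (b) of Lemma \ref{lem:LW} applies. In both cases $\ell$ is admissible if $c_0=c_0(n,a)$ is small enough, and we fix $c_0$ accordingly.

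We now write $M,N$ for $M_3,N_3$, and in the second case we replace $K$ by $N_3$. Bounding the $Y$-norm in \eqref{eq:LW} by the $L^2_{t,x}$-norm gives the third entry of $\Xi$. For $n=2$ this entry is $K^{3/2}N^{s_0-3/2}=\Xi$, and we are done. For $n\ge3$ it remains to check that
\[
\min(K,M)K^{\frac{n-1}2}N^{-\frac a2}h_K\lesssim\min\{K^{s_0},KN^{s_0-1}\}.
\]
For $n\ge4$ we use $\min(K,M)(1+M/K)^{1/2}\lesssim(KM)^{1/2}$. The left-hand side is then $\lesssim K^{s_0+a-1}N^{1-a}$, which suffices because $s_0+a-1\ge\max(s_0,1)$.

For $n=3$ the term $T_\theta^{-1/2}\alpha_K$ in $h_K$ contributes at most $K^{3/2}N^{s_0-3/2}$, and $s_0\le3/2$. For the term $\alpha_K$ we use $\min(K,M)\le(KM)^{1/2}$ and get $KN^{\frac12-a+\frac\lambda4}$. The exponent of $N$ is at most $\min(0,s_0-1)$, because $\lambda\le a+1$.
\end{proof}

We apply this estimate in two situations, where $u,u_1,u_2$ are smooth solutions.
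\begin{enumerate}
\item[(S)] $z=u$ and $\sigma\ge s$, so that $\cL z=\frac12\partial_1(u^2)$.
\item[(D)] $z=u_1-u_2$ and $\sigma=\max(s-1,0)$. Here we redefine $u=(u_1+u_2)/2$, so that $\cL z=\partial_1(uz)$.
\end{enumerate}
For a block $\theta$ let $V=\sum_{N_1\le cM}u_{\theta_1}$. This function is real, and it vanishes if $\theta$ is flat. Since $P_\theta(V^2)=0$, we have
\begin{equation}\label{eq:para}
\cL z_\theta=V\partial_1z_\theta+G,\qquad G=[P_\theta\partial_1,V]z+P_\theta\partial_1W,
\end{equation}
where $W=\frac12(u-V)^2$ in case (S) and $W=(u-V)z$ in case (D).

\begin{proposition}\label{prop:nonlinear}
In both cases, every $\psi$ with spectrum in $\theta$ satisfies
\[
\|\psi G\|_{L^1_{t,x}}+\|\psi z_\theta\partial_1V\|_{L^1_{t,x}}\lesssim N^{-\sigma-\eps}\|\psi\|_{F_\theta}\|u\|_{F^s}\|z\|_{F^\sigma}.
\]
\end{proposition}

\begin{proof}
Decompose $u=\sum u_{\theta_1}$ and $z=\sum z_{\theta_2}$. Let $N_{\min}$ and $N_{\max}$ be the smallest and the largest of $N,N_1,N_2$. Since $\sum_{\theta_1,\theta_2}N_{\max}^{-2\eps}\lesssim N^{-\eps}$, it suffices to bound each term with the factor $N^{-\sigma}N_{\max}^{-2\eps}$. Our norms are translation invariant, so convolutions cost only the $L^1$-norm of the kernel.

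\emph{Terms containing $V$.} Here $N_1\le cM$ and $\dist(\theta_2,\theta)\le4N_1$. Hence $N_2\sim N$ and $M_*\sim M\ge N_1$. The kernel $k$ of $P_\theta\partial_1$ satisfies $\int|y||k(y)|\,dy\lesssim1$, and
\[
[P_\theta\partial_1,u_{\theta_1}]z_{\theta_2}(x)=-\int_0^1\!\!\int k(y)\,y\cdot\nabla u_{\theta_1}(x-hy)\,z_{\theta_2}(x-y)\,dy\,dh .
\]
Also, $\nabla u_{\theta_1}$ is the convolution of $u_{\theta_1}$ with a kernel of $L^1$-norm $\lesssim N_1$. So the commutator and the term with $\partial_1V$ are controlled by \eqref{eq:trilinear} with $K=N_1$, where we use the entry $K^s$.

\emph{The term $P_\theta\partial_1W$.} Only interacting triples with $N_1>cM$ occur. On $u_{\theta_1}z_{\theta_2}$ the operator $P_\theta\partial_1$ acts as a convolution with a kernel of $L^1$-norm
\[
\lesssim\min\{M,\max(M_1,M_2)\}\lesssim\min(N,N_1,M_*).
\]
In case (S) we also have $N_2>cM$, so this norm is $\lesssim\min(N_{\min},M_*)$. The claim follows from \eqref{eq:trilinear} and
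\[
N_{\min}^s\min(N_1,N_2)^{-s}\max(N_1,N_2)^{-\sigma}\lesssim N^{-\sigma}.
\]
In case (D) we lose at most the factor $N_1/N_{\min}$ compared with \eqref{eq:trilinear}. It thus suffices that
\[
\frac{N_1}{N_{\min}}\min\{N_{\min}^s,N_{\min}N_{\max}^{s-1}\}N_1^{-s}N_2^{-\sigma}N^\sigma\lesssim1 .
\]
For $s\ge1$ the left-hand side is $(N_{\min}N/(N_1N_2))^{s-1}\lesssim1$. For $s<1$ it is $(N_1/N_{\max})^{1-s}\le1$.
\end{proof}

\section{Energy estimates}
\begin{proposition}\label{prop:energy}
Consider case (S) or (D). There is a constant $C_\sigma$ with the following property. For every $A\ge1$ there are $T(A)\in(0,1]$ and $N_0(A)$ such that, if $I=[0,T]$ with $T\le T(A)$ and $\|u\|_{F^s(I)}\le A$, then
\begin{equation}\label{eq:apriori}
\|z\|_{F^\sigma(I)}\le C_\sigma\|z(0)\|_{H^\sigma}.
\end{equation}
Moreover, for all blocks with $N\ge N_0(A)$,
\begin{equation}\label{eq:tail}
N^{2\sigma}\|z_\theta\|_{X_\theta}^2\lesssim N^{2\sigma}\|z_\theta(0)\|_{L^2}^2+N^{-\eps}A\|z\|_{F^\sigma(I)}^2 .
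\end{equation}
\end{proposition}

\begin{proof}
Put $Z=\|z\|_{F^\sigma(I)}$, which is finite by \eqref{eq:short}. By Bernstein's inequality, $|V|\lesssim AN^{a-12\eps}$. So $|V|\le cN^a$ for $N\ge N_0$ if $N_0$ is large. Then \eqref{eq:tail} follows from \eqref{eq:para}, Lemma \ref{lem:transport} and Proposition \ref{prop:nonlinear} with $\psi=z_\theta$.

Next let $n\ge3$, let $\theta$ be regular and let $\ell$ be admissible. We claim that
\begin{equation}\label{eq:Y}
\|z_\theta\|_{Y^\ell_{\theta,K}}\lessapprox h_KN^{-\sigma}AZ .
\end{equation}
Let $\|g\|_{L^2_{t,x}}=1$, where $g$ is supported in a set that is a $K/N$-sheet along $\ell$ in the coordinates of $\theta$. Split $I$ into at most $1+T_\theta^{-1}$ intervals $I_j=[t_j,t_{j+1}]$ of length at most $T_\theta$. On $I_j$ let $\psi$ solve
\[
\cL\psi=\tilde P_\theta^2g,\qquad\psi(t_{j+1})=0 .
\]
Apply Proposition \ref{prop:linear} on each $I_j$ and sum the squares. For all $L\le N$ and all $\tilde\ell$ this gives
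\begin{equation}\label{eq:psi}
\|\psi\|_{Y^{\tilde\ell}_{\theta,L}}\lessapprox\alpha_K\alpha_L,
\end{equation}
with an additional factor $(L/K)^{1/2}$ if $n\ge5$, $L\le K$ and $\tilde\ell=\ell_\theta$. By Lemma \ref{lem:transport} and the same bound on $I_j$,
\[
\|\psi\|_{X_\theta(I_j)}^2\lesssim\|\psi\tilde P_\theta^2g\|_{L^1(I_j\times\R^n)}\lesssim\|\psi\|_{Y^\ell_{\theta,K}(I_j)}\|g\|_{L^2(I_j\times\R^n)}\lessapprox\alpha_K^2\|g\|_{L^2(I_j\times\R^n)}^2 .
\]
Hence $\|\psi\|_{F_\theta}\lessapprox\alpha_K$ and $\sum_j\|\psi(t_j+)\|_{L^2}^2\lessapprox\alpha_K^2$. Integration by parts in \eqref{eq:para} yields
\[
\Big|\int z_\theta\bar g\Big|\le\sum_j\|z_\theta(t_j)\|_{L^2}\|\psi(t_j+)\|_{L^2}+\|\psi G\|_{L^1_{t,x}}+\|\psi V\partial_1z_\theta\|_{L^1_{t,x}} .
\]
The first term is $\lessapprox(1+T_\theta^{-1/2})\alpha_KN^{-\sigma}Z$. The second is $\lessapprox\alpha_KN^{-\sigma}AZ$ by Proposition \ref{prop:nonlinear}.

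For the third term consider a block $\theta_1$ with $L=N_1\le cM$. By \eqref{eq:convert}, its curves have speed at most $Cc$ in the coordinates of $\theta$. So Lemma \ref{lem:LW}(a) applies with $v^1=0$ and $v^2=\nabla\phi_\beta(\zeta_\theta)$, and
\[
\|\psi\,u_{\theta_1}\partial_1z_\theta\|_{L^1_{t,x}}\lessapprox ML^{\frac{n-1}2-s_0}N^{-\frac a2}\|\psi\|_{Y^{\ell_\theta}_{\theta,L}}N^{-\sigma}AZ .
\]
There are $\lessapprox1$ such blocks. It remains to check that the factor in front of $N^{-\sigma}AZ$ is $\lessapprox h_K$. We use \eqref{eq:psi}.

For $n=3$,
\[
ML^{1-s_0}N^{-\frac a2}\alpha_L=T_\theta^{-1/2}N^{\frac12-\frac{3a}2+\frac{3\lambda}4}L^{\frac12-s_0}\le T_\theta^{-1/2}.
\]
It suffices to verify this inequality at $L=1$ and $L=N$, where it reads $\lambda\le2a-\frac23$ and $\lambda\le a+1$.

For $n\ge4$,
\[
ML^{\frac{n-1}2-s_0}N^{-\frac a2}\alpha_L\le(M/L)^{1/2}(L/N)^{a-1}.
\]
If $L\ge K$, this is at most $(M/K)^{1/2}$. If $L<K$ and $n\ge5$, the additional factor in \eqref{eq:psi} reduces it to at most $(M/K)^{1/2}$. If $L<K$ and $n=4$, it is at most
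\[
(M/K)^{1/2}(K/L)^{\frac32-a}\le(M/K)^{1/2}K^{s_0-s_c}.
\]
This proves \eqref{eq:Y}. Consequently, for $N\ge N_0$ the $Y$-part of $N^\sigma\|z_\theta\|_{F_\theta}$ is $\lesssim N_0^{-\eps/2}AZ$.

For $N<N_0$ we use $\|\cL z_\theta\|_{L^2}\lesssim N^{1+n/2}\|u\|_{L^2}\|z\|_{L^2}$ and Lemma \ref{lem:transport} with $V=0$. This gives \eqref{eq:tail} with $TN_0^C$ in place of $N^{-\eps}$. The $Y$-part of $N^\sigma\|z_\theta\|_{F_\theta}$ is at most $T^{1/2}N_0^{3/2}Z$.

Summing the $X_\theta$-bounds over all blocks also controls $\|z\|_{L^\infty_tH^\sigma}$. Altogether,
\[
Z^2\lesssim\|z(0)\|_{H^\sigma}^2+\big(N_0^{-\eps/2}+TN_0^C\big)A^2Z^2 .
\]
Choose first $N_0$ large and then $T$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Fix $m>\max(s,n/2+1)$. By the energy method (cf. \cite{BS}), each $u_0\in H^\infty$ has a unique maximal solution $u\in C([0,T^*),H^\infty)$, and $\|u(t)\|_{H^m}$ is unbounded if $T^*<\infty$. Let $\|u_0\|_{H^s}\le A_0$ with $A_0\geq1$. Let $A$ be a large multiple of $A_0$, and let $T_0$ be the least of the times $T(A)$ in Proposition \ref{prop:energy} for case (S) with $\sigma=s$ and $\sigma=m$, and for case (D).

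Fix $T_1<T^*$ with $T_1\le T_0$. By \eqref{eq:short} there is $\tau>0$ such that
\[
\|u\|_{F^s(J)}\lesssim\|u(\min J)\|_{H^s}+A_0
\]
for all compact intervals $J\subset[0,T_1]$ with $|J|\le\tau$. Suppose that $T=0$ or that $\|u\|_{F^s([0,T])}\le C_sA_0$. Put $T'=\min(T+\tau,T_1)$. Subadditivity gives $\|u\|_{F^s([0,T'])}\le A$, and \eqref{eq:apriori} improves this bound to $C_sA_0$. After finitely many steps we reach $T_1$. Now \eqref{eq:apriori} with $\sigma=m$ bounds $\|u\|_{L^\infty([0,T_1];H^m)}$ independently of $T_1$. Hence $T^*>T_0$ and $\|u\|_{F^s([0,T_0])}\le C_sA_0$.

Let $u_0^k\in H^\infty$ lie in the same ball and converge in $H^s$, and let $u^k$ be the solutions. By case (D) of \eqref{eq:apriori}, the sequence $(u^k)$ is Cauchy in $C([0,T_0],L^2)$. By \eqref{eq:tail} with $\sigma=s$, for $L\ge N_0(A)$,
\[
\sup_{t\le T_0}\sum_{\theta:\,N\ge L}N^{2s}\|u^k_\theta(t)\|_{L^2}^2\lesssim\sum_{\theta:\,N\ge L}N^{2s}\|P_\theta u_0^k\|_{L^2}^2+A^3L^{-\eps/2}.
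\]
The right-hand side tends to zero as $L\to\infty$, uniformly in $k$. Therefore $(u^k)$ is Cauchy in $C([0,T_0],H^s)$.

The solution map thus takes $H^s$-convergent sequences of smooth data to convergent sequences. It follows that it has a unique continuous extension to the ball in $H^s$. The limits solve \eqref{eq:fZK} in the sense of distributions, since they are limits in $C([0,T_0],L^2)$. \qed

\section{Proof of Theorem \ref{thm:inflation}}
We use the small dispersion argument of Christ, Colliander and Tao \cite{CCT}. Take $f\in C_c^\infty(\R^n)$ with $\partial_1f\le1$ and $f=x_1$ near the origin. The solution $W^0$ of $\partial_tW=W\partial_1W$ with data $f$ is smooth and compactly supported for $0\le t<1$. Its derivative $\partial_1W^0(t)$ equals $(1-t)^{-1}$ on a set of measure $\gtrsim1-t$. So $\|\partial_1W^0(t)\|_{L^2}\to\infty$ as $t\to1$.

For $\mu\ge1$ the function $W_\mu(t,x)=W^0(t,x_1+\mu^{-s}\sin(\mu x_2),x')$ solves the same equation. For fixed $t<1$, Taylor's formula and interpolation give
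\[
W_\mu(t)=W^0(t)+\mu^{-s}\sin(\mu x_2)\,\partial_1W^0(t)+O_{H^s}(\mu^{-s}).
\]
Hence $\|W_\mu(0)\|_{H^s}\le A$ for some $A$ independent of $\mu$, while
\[
\liminf_{\mu\to\infty}\|W_\mu(t)\|_{\dot H^s}\ge2^{-1/2}\|\partial_1W^0(t)\|_{L^2}.
\]
Given $b>0$, put $\delta=b/(2A)$. We can choose $t_1<1$ and $\mu$ so that $W=W_\mu$ satisfies $\|W(t_1)\|_{\dot H^s}>2/(\delta b)$.

Let $W^\nu$ solve
\[
\partial_tW^\nu+\nu\,\partial_1(-\Delta)^{a/2}W^\nu=W^\nu\partial_1W^\nu,\qquad W^\nu(0)=W(0).
\]
The dispersive term is skew-adjoint. So for integers $m>n/2+1$ the difference $y=W^\nu-W$ satisfies
\[
\frac{d}{dt}\|y\|_{H^m}\lesssim\nu\|W\|_{H^{m+3}}+\big(\|W\|_{H^{m+1}}+\|y\|_{H^m}\big)\|y\|_{H^m}.
\]
Thus $W^\nu$ exists on $[0,t_1]$ for small $\nu$, and it converges to $W$ in $C([0,t_1],H^m)$ as $\nu\to0$. For $\lambda\ge1$ the function
\[
u(t,x)=\delta\lambda^{\frac n2-s}\,W^\nu\big(\delta\lambda^{\frac n2-s+1}t,\lambda x\big),\qquad\nu=\delta^{-1}\lambda^{s-s_c},
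\]
solves \eqref{eq:fZK}, and $\|u(0)\|_{H^s}\le\delta A<b$. As $\lambda\to\infty$, both $\nu$ and $t=t_1\delta^{-1}\lambda^{s-\frac n2-1}$ tend to zero. For large $\lambda$ we therefore have $t<b$ and $\|u(t)\|_{\dot H^s}=\delta\|W^\nu(t_1)\|_{\dot H^s}>1/b$. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2005.

\bibitem{BS} J. L. Bona and R. Smith. The initial-value problem for the Korteweg-de Vries equation. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao. Ill-posedness for nonlinear Schr\"odinger and wave equations. arXiv:math/0311048.

\bibitem{GH} A. Gr\"unrock and S. Herr. The Fourier restriction norm method for the Zakharov-Kuznetsov equation. \emph{Discrete Contin. Dyn. Syst.}, 34:2061--2068, 2014.

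\bibitem{Guth} L. Guth. A short proof of the multilinear Kakeya inequality. \emph{Math. Proc. Cambridge Philos. Soc.}, 158:147--153, 2015.

\bibitem{HK1} S. Herr and S. Kinoshita. Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher. \emph{Ann. Inst. Fourier}, 73, 2023. arXiv:2001.09047.

\bibitem{HK2} S. Herr and S. Kinoshita. The Zakharov-Kuznetsov equation in high dimensions: small initial data of critical regularity. \emph{J. Evol. Equ.}, 21, 2021. arXiv:2008.10256.

\bibitem{HLRRW} J. Hickman, F. Linares, O. G. Ria\~no, K. M. Rogers and J. Wright. On a higher dimensional version of the Benjamin-Ono equation. \emph{SIAM J. Math. Anal.}, 51, 2019. arXiv:1901.04817.

\bibitem{IT} M. Ifrim and D. Tataru. Global solutions for 1D cubic defocusing dispersive equations: Part I. \emph{Forum Math. Pi}, 11, 2023.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru. Global well-posedness of the KP-I initial-value problem in the energy space. \emph{Invent. Math.}, 173:265--304, 2008.

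\bibitem{Kinoshita} S. Kinoshita. Global well-posedness for the Cauchy problem of the Zakharov-Kuznetsov equation in 2D. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 38, 2021. arXiv:1905.01490.

\bibitem{MP} L. Molinet and D. Pilod. Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:347--371, 2015.

\bibitem{Nascimento} A. C. Nascimento. Sharp maximal estimates for the Zakharov-Kuznetsov group and applications to fractional dispersive equations. arXiv:2612.43898.

\bibitem{PS} D. Pelinovsky and V. Shrira. Collapse transformation for self-focusing solitary waves in boundary-layer type shear flows. \emph{Phys. Lett. A}, 206:195--202, 1995.

\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:261--290, 2009.

\bibitem{RV} F. Ribaud and S. Vento. Local and global well-posedness results for the Benjamin-Ono-Zakharov-Kuznetsov equation. \emph{Discrete Contin. Dyn. Syst.}, 37:449--483, 2017.

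\bibitem{Schippa} R. Schippa. On the Cauchy problem for higher dimensional Benjamin-Ono and Zakharov-Kuznetsov equations. \emph{Discrete Contin. Dyn. Syst.}, 40, 2020. arXiv:1903.02027.

\bibitem{TZ} L. Tu and Y. Zhou. Physical space proof of bilinear estimates and applications to nonlinear dispersive equations. arXiv:2410.13656.

\bibitem{ZK} V. Zakharov and E. Kuznetsov. On three dimensional solitons. \emph{Sov. Phys. JETP}, 39:285--286, 1974.

\end{thebibliography}
\end{document}
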